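\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ER}{Erd{\H o}s--R\'{e}nyi }

\title{The Exact Memory Cost of Beating Greedy\\ for Large Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

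\begin{abstract}
We determine how much memory a streaming algorithm needs to find a large independent set in the \ER random graph $\G(n,p)$. With $b=1/(1-p)$, the independence number is about $2\log_b(np)$ and the greedy algorithm reaches half of it. Karp asked in 1976 whether greedy can be beaten efficiently. Gamarnik, K{\i}z{\i}lda\u{g} and Warnke showed that online algorithms, which make irrevocable decisions with limited look-ahead, cannot beat it.

We remove all restrictions on decisions and on look-ahead. The algorithm reads the entire graph $P$ times in a fixed order of its choice, using $s$ bits of memory and unlimited computation. We prove that if $Ps\le (np)^{\sigma}/p$, then it finds no independent set of size $(1+\sigma/2+\eps)\log_b(np)$, except with superpolynomially small probability. This holds for all $d/n\le p\le 1-\eps$, where $d$ is a large constant. A one-pass algorithm matches both the threshold and the exponent of the success probability, with a factor $O(\log n)$ more memory. In $\G(n,1/2)$, greedy is therefore optimal among algorithms with $n^{o(1)}$ passes and $n^{o(1)}$ memory, gaining a factor $1+\eps$ in one pass costs $n^{2\eps+o(1)}$ bits, and semi-streaming algorithms reach exactly three quarters of the optimum.

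The lower bound comes from a theorem on multiparty communication. Its proof converts arbitrary messages into a small growing set of exposed vertices, stops when this set contains a critical part of the output, and counts the possible parts with graph containers.
\end{abstract}

\section{Introduction}
This paper concerns the search for a large independent set in the \ER random graph $\G(n,p)$. Write $b=1/(1-p)$. When $np$ is large, the independence number is about $2\log_b(np)$ with high probability (whp)~\cite{BE76,Fri90}. The greedy algorithm scans the vertices and keeps each one that has no neighbor among those kept so far. It reaches about $\log_b(np)$~\cite{GM75}. Karp~\cite{Kar76} asked whether a polynomial-time algorithm can gain a constant factor over greedy. The question is open (see~\cite{LPPV26} for a recent account). Since a negative answer would imply $\mathsf{P}\neq\mathsf{NP}$, evidence for hardness comes from restricted classes of algorithms.

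Gamarnik, K{\i}z{\i}lda\u{g} and Warnke~\cite{GKW25} proved that greedy is optimal among online algorithms with limited look-ahead. Their model restricts the algorithm's decisions: a vertex is accepted or rejected for good on arrival, and few pairs of the output may be inspected in advance. It does not cover an algorithm that keeps several candidates, changes its mind, or studies the whole graph before starting. Greedy is frugal in a second sense, however. It reads its input once and stores only its output. This suggests measuring a resource instead of restricting behavior:
\begin{center}
\emph{How much memory does it take to beat the greedy algorithm?}
\end{center}
We answer this question for multi-pass streaming algorithms. The answer is a linear tradeoff between the size of the independent set and the logarithm of the memory, and it interpolates between the greedy value and the optimum.

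\paragraph{Sparse Random Graphs} For $p=d/n$, the known sharp lower bounds rest on the Overlap Gap Property (OGP)~\cite{GS17}. They cover local algorithms~\cite{RV17} and low-degree polynomials~\cite{Wei22,HS25}, and they use the stability of these algorithms under small changes of the input. A streaming algorithm need not be stable, since one bit of its memory can hold the parity of all edges.

\paragraph{Dense Random Graphs} For constant $p$, there are lower bounds for the Metropolis process~\cite{Jer92}, for low-degree polynomials~\cite{HS25}, and for online algorithms~\cite{GKW25}. The online bound has since been extended to hypergraphs~\cite{DDKMS26} and to induced matchings~\cite{DKMMW26}. None of these results applies to general algorithms with small memory.

\subsection{Streaming Algorithms: Informal Description}
A streaming algorithm fixes an order of the $\binom n2$ vertex pairs and makes $P$ passes over this list. At each pair it learns whether the pair is an edge, and it updates $s$ bits of memory in an arbitrary way. It announces an independent set at the very end. There is no limit on computation, and the memory may hold hashes, sketches or any other function of what has been read. See Definition~\ref{def:stream} for the formal statement.

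There is a natural way to turn memory into a larger independent set. Run greedy until only $N$ vertices remain eligible, store the roughly $pN^2$ edges among them, and solve the stored instance exactly. The result has size about
\begin{equation}\label{eq:heur}
\log_b(n/N)+2\log_b(Np)=\log_b(np)+\log_b(Np).
\end{equation}
If $pN^2=(np)^\sigma/p$, this equals $(1+\sigma/2)\log_b(np)$. We prove that no streaming algorithm with $Ps\le(np)^\sigma/p$ does better.

\subsection{Prior Work: Streams and Probes}
Streaming lower bounds for cliques and independent sets are known for worst-case graphs~\cite{HSSW12,Did26} and for detecting planted structures~\cite{RWYZ21}. These results concern specially constructed or planted instances. To our knowledge, no streaming bound was known that separates $\log_b(np)$ from $2\log_b(np)$ in $\G(n,p)$ itself.

Closer to our setting is the probe model of Feige, Gamarnik, Neeman, R\'acz and Tetali~\cite{FGNRT20}, in which an algorithm inspects only $n^{\delta}$ pairs of $\G(n,1/2)$ for some $\delta<2$. Alweiss, Ben Hamida, He and Moreira~\cite{ABHM21} showed that such algorithms miss the optimum by a constant factor, and Feige and Ferster~\cite{FF21} obtained tight bounds for two rounds of probes. These proofs use that most pairs are never seen. In our model a probe is a pass with $s=1$, while a general pass sees every pair. The strategy behind~\eqref{eq:heur} is not new: following greedy by exhaustive search appears in~\cite{KS98,FGNRT20,GKW25}.

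\subsection{Summary of Contributions}
\paragraph{Sharpness of the Computational Threshold} Our main result is the following lower bound.
\begin{theorem}[Informal version of Theorem~\ref{thm:MAIN}]
Let $\sigma\in[0,2]$ and $\eps>0$, and let $np$ be large. If $Ps\le(np)^\sigma/p$, then whp a streaming algorithm with $P$ passes and $s$ bits of memory fails to find an independent set of size $(1+\sigma/2+\eps)\log_b(np)$ in $\G(n,p)$.
\end{theorem}
\begin{coro}
For constant $p$, the greedy algorithm is asymptotically optimal among all streaming algorithms with $n^{o(1)}$ passes and $n^{o(1)}$ bits of memory.
\end{coro}

\paragraph{Sharpness of the Memory Constraint} The tradeoff cannot be improved.
\begin{theorem}[Informal version of Theorem~\ref{thm:algorithm}]
One pass and $O((np)^\sigma p^{-1}\log n)$ bits of memory suffice to find an independent set of size $(1+\sigma/2-\eps)\log_b(np)$ whp.
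\end{theorem}
The factor $\log n$ is negligible when $np\ge(\log n)^{\omega(1)}$. In this range, the case $\sigma=1$ shows that semi-streaming algorithms, with $n\,\mathrm{polylog}(n)$ bits and $\mathrm{polylog}(n)$ passes, reach exactly three quarters of the optimum.

\paragraph{Communication} The lower bound follows from a theorem about players who share the graph and have unlimited memory (Theorem~\ref{thm:COMM}). For example, it continues to hold when the pairs are split at random among a large constant number of servers, with $Ps$ replaced by the number of bits each server sends (Corollary~\ref{coro:servers}).

\paragraph{Scope} We do not settle Karp's question for polynomial time. Extending our bound to arbitrary polynomial $P$, even for algorithms that retain only polylogarithmically many bits in total, would imply $\mathsf{NP}\not\subseteq\mathsf{L}/\mathrm{poly}$. Our model and that of~\cite{GKW25} are formally incomparable, since theirs allows unlimited memory. Our proof also uses that each pair appears once per pass, and in the same position each time. Streams that list each pair twice, or that change their order between passes, remain open.

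\section{Setup and Main Results}
\subsection{Streaming Algorithms: Formal Definition}
\begin{definition}\label{def:stream}
A \emph{$(P,s)$-streaming algorithm} $\A$ has a random seed $\omega$ that is independent of the graph $G$. It operates as follows.
\begin{enumerate}
\item Based on $\omega$, it chooses an ordering $e_1,e_2,\dots$ of $\binom{[n]}2$.
\item It makes $P$ passes, each starting from the memory content $0^s$. In step $t$ of pass $j$, it replaces its $s$-bit memory by an arbitrary function of the current memory, the edge-status of $e_t$, the values $\omega,j,t$, and the final memory contents of passes $1,\dots,j-1$.
\item It outputs a set $\A(G)\subseteq[n]$ that is an arbitrary function of $\omega$ and the $P$ final memory contents.
\end{enumerate}
\end{definition}
This is more generous than the usual model, because the results of all earlier passes remain available for free. It includes algorithms that read only the edges, in a uniformly random order. It also includes algorithms that make $P$ adaptive linear queries to the adjacency matrix with polynomially bounded integer coefficients, such as degrees, cut sizes or edge counts of vertex sets. Each such query is one pass with $s=O(\log n)$.

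\subsection{Main Results}
All our bounds involve the rate function
\[
\Psi(\kappa,\sigma):=\frac{(\kappa-1)^2}{2}-\frac{\sigma^2}{8},
\]
which for $\kappa\ge1$ is positive exactly when $\kappa>1+\sigma/2$.

\begin{theorem}\label{thm:MAIN}
For every $\eps\in(0,1)$ there is $d>1$ such that the following holds whenever $d/n\le p\le1-\eps$, $\sigma\in[0,2]$ and $\kappa\in[1,3]$. Every $(P,s)$-streaming algorithm $\A$ with $Ps\le(np)^\sigma/p$ satisfies, for $G\sim\G(n,p)$,
\begin{equation}\label{eq:MAIN}
\Pr\bigl[\A(G)\text{ is independent and }|\A(G)|\ge\kappa\log_b(np)\bigr]\le(np)^{-(\Psi(\kappa,\sigma)-\eps)\log_b(np)}.
\end{equation}
\end{theorem}
For fixed $\kappa>1+\sigma/2$ and small enough $\eps$, the right-hand side is $e^{-\Omega(\log^2n)}$ in the whole range of $p$, and $e^{-\Omega(n)}$ when $np$ is constant.

We deduce Theorem~\ref{thm:MAIN} from a communication bound. Fix a partition $\binom{[n]}2=E_1\cup\dots\cup E_r$, and give player $i$ the edge-status of the pairs in $E_i$. In a \emph{protocol}, the players write bits on a common board and may use shared randomness. The board and the shared randomness determine who writes next and, at the end, the output. Some condition on the output is needed, since a player holding a large induced subgraph can solve the problem alone. We call $A\subseteq[n]$ \emph{$\beta$-spread} if $|E_i\cap\binom A2|\le\beta|A|^2$ for every $i$.

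\begin{theorem}\label{thm:COMM}
Let $\eps\in(0,1)$ and $\beta:=(\eps/20)^2$. For every $r$ there is $d>1$ such that the following holds whenever $d/n\le p\le1-\eps$, $\sigma\in[0,2]$ and $\kappa\in[1,3]$. Consider any partition among $r$ players, and any protocol in which each player writes at most $(np)^\sigma/p$ bits. The probability that it outputs a $\beta$-spread independent set of $G\sim\G(n,p)$ of size $\lceil\kappa\log_b(np)\rceil$ is at most the right-hand side of~\eqref{eq:MAIN}.
\end{theorem}

\begin{coro}\label{coro:servers}
For every $\eps\in(0,1)$ and every sufficiently large $r$, there is $d>1$ with the following property. Let $p,\sigma,\kappa$ be as in Theorem~\ref{thm:MAIN}, and assign the pairs to $r$ players independently and uniformly at random. Then~\eqref{eq:MAIN} holds for the output of every protocol in which each player writes at most $(np)^\sigma/p$ bits.
\end{coro}

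\subsection{Sharpness of the Memory Constraint}
\begin{theorem}\label{thm:algorithm}
Fix $\eps\in(0,1)$ and $\sigma\in(0,2]$. There is $d>1$ such that, for $d/n\le p\le1-\eps$, some deterministic $(1,s)$-streaming algorithm $\A$ with $s=O((np)^\sigma p^{-1}\log n)$ always outputs an independent set and satisfies:
\begin{enumerate}
\item[(a)] $|\A(G)|\ge(1+\sigma/2-\eps)\log_b(np)$ with probability tending to one as $n\to\infty$;
\item[(b)] $\Pr\bigl[|\A(G)|\ge\kappa\log_b(np)\bigr]\ge(np)^{-(\Psi(\kappa,\sigma)+\eps)\log_b(np)}$ for every $\kappa\in[1+\sigma/2,3]$.
\end{enumerate}
\end{theorem}

\section{Overview of Technical Arguments}
The argument of~\cite{GKW25} stops an online algorithm when its partial output has size close to $L:=\log_b(np)$, and then resamples the pairs it has not seen. We keep these two ideas. (A bottleneck at the size where independent sets are most numerous also underlies~\cite{Jer92,Ros08}.) However, a streaming algorithm has no partial output, and after one pass it has no unseen pairs. We have to construct substitutes for both.

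\paragraph{Cutting the Stream at the Output} We cut the stream into a constant number of segments, each containing a small share of the pairs of the final output $A$. There are only polynomially many ways to cut, so a union bound over them is affordable. The segments become the players of a protocol. A single move of one player can then affect only a small share of $A$.

\paragraph{From Messages to Vertices} After each message, we let the speaker certify some further non-edges, so that no remaining set of pairs is much more likely to be edge-free than it was at the start. This is a one-sided version of the density-restoring partition from communication complexity~\cite{GLMWZ16,GPW20}, used without a gadget as in~\cite{YZ24}. It certifies at most $Q\approx(np)^\sigma/p^2$ pairs in total.

The certified pairs are selected by looking at the graph, so we cannot treat them as a random sample of pairs. We therefore replace them by vertices. Whenever many certified pairs lie inside $A$, one of $n+1$ publicly known sets of size $O(\sqrt Q)$ contains a constant fraction of $A$. The player then exposes all of its pairs that touch this set. Only a constant number of such exposures are needed, so we can take a union bound over all of them.

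\paragraph{Stopping Time and Containers} The exposed part of $A$ plays the role of the partial output. We stop when it is about to exceed $L$ vertices, and choose an exposed or about-to-be-exposed set $B\subseteq A$ of size slightly above $L$. By a container argument, $O(\sqrt Q)$ vertices span at most about $(np)^{\sigma^2L/8}$ independent sets, so there are few choices for $B$. Each $B$ has only $O(L)$ common non-neighbors, so there are few choices for $A\setminus B$. The pairs inside $A\setminus B$ are nearly fresh, and they are all non-edges with probability at most about $(np)^{-(\kappa-1)^2L/2}$. The product of these factors gives the rate $\Psi$.

\section{Impossibility Result: Proof of Theorems~\ref{thm:MAIN} and~\ref{thm:COMM}}\label{sec:main}
Logarithms without a base are natural. We set
\[
q:=\log b,\qquad \ell:=\log(np),\qquad L:=\log_b(np)=\ell/q,\qquad \Lambda:=L\ell=qL^2 .
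\]
Thus the right-hand side of~\eqref{eq:MAIN} is $e^{-(\Psi-\eps)\Lambda}$, where $\Psi=\Psi(\kappa,\sigma)\le2$. A set $F$ of pairs is \emph{edge-free} if it contains no edge, which in $\G(n,p)$ has probability $e^{-q|F|}$.

Constants in $O(\cdot)$ may depend on $\eps$ and $r$. The notation $o(\cdot)$ refers to $d\to\infty$, uniformly in $n,p,\sigma,\kappa$. We always take $d$ sufficiently large, and note that $n\ge d$. The following routine estimates are proved in Appendix~\ref{apx}.

\begin{lemma}\label{lem:basic}
Let $d/n\le p\le1-\eps$.
\begin{enumerate}
\item[(i)] We have $\eps q\le p\le q\le\log(1/\eps)$.
\item[(ii)] We have $1/\ell=o(1)$, $1/L=o(1)$ and $L=o(n)$. Each of $1/q$, $L\log\ell$ and $\log n$ is $o(\Lambda)$.
\item[(iii)] For every integer $j$ with $L\le j\le n$, at most $e^{j\ell}$ subsets of $[n]$ have size at most $j$.
\end{enumerate}
\end{lemma}

Let $k:=\lceil\kappa L\rceil$, so that $L\le k\le4L$.

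\subsection{Reduction to deterministic protocols}
By averaging over the seed or the shared randomness, it suffices to treat deterministic algorithms and protocols. We first show that Theorem~\ref{thm:COMM} implies the other two lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:MAIN}]
Take $\beta$ from Theorem~\ref{thm:COMM} applied with $\eps/2$, and let $r:=\lceil1/\beta\rceil$. There are at most $n^{2r}$ ways to cut the stream into $r$ consecutive segments $E_1,\dots,E_r$. Each of them defines a protocol. In every pass, the players run $\A$ on their segments in turn, and each writes the resulting memory content on the board. Thus each player writes $Ps$ bits. The protocol outputs the set $A$ of the $k$ smallest elements of $\A(G)$, or the empty set if $|\A(G)|<k$.

Suppose the event in~\eqref{eq:MAIN} occurs. Then $A$ is an independent set of size $k$. For some way of cutting, every segment contains at most $\lceil\binom k2/r\rceil\le\beta k^2$ pairs of $A$, so that $A$ is $\beta$-spread. Hence the event has probability at most $n^{2r}e^{-(\Psi-\eps/2)\Lambda}$. This is at most $e^{-(\Psi-\eps)\Lambda}$ by Lemma~\ref{lem:basic}(ii).
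\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:servers}]
Take $\beta$ as in the previous proof, and let $r$ satisfy $\beta\log(\beta r/e)\ge8\log(1/\eps)$. We have $k^2\ge\Lambda/q\ge\Lambda/\log(1/\eps)$. By the binomial tail bound and Lemma~\ref{lem:basic}(iii), the probability that some $k$-set is not $\beta$-spread is at most
\[
e^{k\ell}\cdot r\cdot\bigl(e/(\beta r)\bigr)^{\beta k^2}\le re^{-4\Lambda}.
\]
For every other assignment, truncate the output to $k$ elements and apply Theorem~\ref{thm:COMM} with $\eps/2$. The total probability is at most $e^{-(\Psi-\eps/2)\Lambda}+re^{-4\Lambda}\le e^{-(\Psi-\eps)\Lambda}$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:COMM}. We may assume $\kappa\ge1+\eps$, since otherwise $\Psi\le\eps$ and the claim is trivial. Fix the partition and a deterministic protocol. We append one bit per player, stating whether that player's pairs inside the output set are edge-free. We also add dummy bits, so that the protocol always writes exactly $C:=\lfloor r(np)^\sigma/p\rfloor+r$ bits. Set
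\begin{equation}\label{eq:constants}
\eta:=\frac{\eps}{20},\qquad \delta:=\frac\beta r,\qquad J:=\Bigl\lfloor\frac r\delta\Bigr\rfloor,\qquad a:=\lceil(1+\eta)L\rceil,
\end{equation}
noting that $\beta=\eta^2$, and
\begin{equation}\label{eq:QN}
Q:=\frac{4(C+J+2\Lambda)}{\eta q},\qquad N:=2J\sqrt Q .
\end{equation}
We have $qC=O((np)^\sigma)$, $qJ=O(1)$ and $q\Lambda=\ell^2$. Therefore
\begin{equation}\label{eq:Nq}
0\le\log(Nq)\le\sigma\ell/2+o(\ell).
\end{equation}

\subsection{The exposure process}\label{sec:process}
We reveal more about $G$ than the protocol does. The additional information is used only in the analysis and does not affect the protocol. A \emph{state} consists of the bits written so far, together with:
\begin{itemize}
\item for each player $i$, the set $\cX_i\subseteq\{0,1\}^{E_i}$ of inputs consistent with everything revealed;
\item vertex sets $\bW=(W_1,\dots,W_r)$, whose union we denote by $W$;
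\item a set $\Gamma$ of \emph{certified} pairs, which we also view as a graph on $[n]$.
\end{itemize}
Initially $\cX_i=\{0,1\}^{E_i}$, and all $W_i$ and $\Gamma$ are empty. The \emph{exposed} pairs are
\begin{equation}\label{eq:K}
K=K(\bW):=\bigcup_{1\le i\le r}\{e\in E_i: e\cap W_i\ne\varnothing\},
\end{equation}
and the pairs in $\Gamma\setminus K$ are called \emph{loose}. We maintain two properties.
\begin{enumerate}
\item[(S1)] The graphs that lead to the current state form the product set $\cX=\cX_1\times\dots\times\cX_r$. They all agree on $K$, and $\Gamma$ is edge-free in all of them.
\item[(S2)] For every $i$ and every $F\subseteq E_i\setminus(K\cup\Gamma)$, we have $\Pr[F\text{ is edge-free}\mid\cX_i]\le e^{-(1-\eta)q|F|}$.
\end{enumerate}
Both hold initially. By (S1), the inputs of the players are independent given the state.

Each \emph{step} belongs to one player $i$, and consists of an announcement followed by a repair.

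\paragraph{Announcement} In a \emph{message}, player $i$ writes the next bit of the protocol. In an \emph{exposure} of a vertex set $S$, we add $S$ to $W_i$ and reveal the edge-status of all pairs in $E_i$ that touch $S$. In both cases $\cX_i$ is restricted accordingly. The set $S$ is one of the following $n+1$ sets, which are determined by the current state:
\begin{equation}\label{eq:menu}
S(*):=\{v:\deg_\Gamma(v)>\sqrt Q\},\qquad
S(u):=\begin{cases}\{v:\{u,v\}\in\Gamma\}&\text{if }\deg_\Gamma(u)\le\sqrt Q,\\ \varnothing&\text{otherwise,}\end{cases}
\end{equation}
where $u\in[n]$. As long as $|\Gamma|\le Q$, each of these sets has size at most $2\sqrt Q$.

\paragraph{Repair} Let $\cX^{(1)}:=\cX_i$. While $\cX^{(j)}$ is nonempty, choose by a fixed rule an inclusion-maximal set $F_j\subseteq E_i\setminus(K\cup\Gamma)$ such that
\begin{equation}\label{eq:Fj}
\Pr[F_j\text{ is edge-free}\mid\cX^{(j)}]\ge e^{-(1-\eta)q|F_j|}.
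\end{equation}
Such a set exists, because the empty set satisfies~\eqref{eq:Fj}. Let $\cY_j$ be the set of inputs in $\cX^{(j)}$ for which $F_j$ is edge-free, and put $\cX^{(j+1)}:=\cX^{(j)}\setminus\cY_j$. The sets $\cY_j$ are nonempty and partition $\cX_i$. We reveal the index $j$ such that $\cY_j$ contains the actual input, replace $\cX_i$ by $\cY_j$, and add $F_j$ to $\Gamma$.

\medskip
A step splits only the factor $\cX_i$, so it preserves (S1). It changes $K$ and $\Gamma$ only inside $E_i$, so it preserves (S2) for the other players. For player $i$, let $F\subseteq E_i$ be nonempty and disjoint from $K\cup\Gamma\cup F_j$. The maximality of $F_j$ gives
\[
\Pr[F\text{ is edge-free}\mid\cY_j]=\frac{\Pr[F\cup F_j\text{ is edge-free}\mid\cX^{(j)}]}{\Pr[F_j\text{ is edge-free}\mid\cX^{(j)}]}<e^{-(1-\eta)q|F|}.
\]
Hence (S2) holds after every step.

\begin{definition}
A \emph{script} is a list of triples $(t_j,i_j,u_j)_{1\le j\le h}$ with $1\le h\le J$, integers $0\le t_1\le\dots\le t_h\le C$, $i_j\in[r]$ and $u_j\in[n]\cup\{*\}$. It prescribes that the $j$-th exposure takes place after exactly $t_j$ messages, belongs to player $i_j$, and uses the set $S(u_j)$. To \emph{run} a script on $G$, we perform the prescribed steps and halt immediately before the $h$-th exposure. We write $\Sigma$ for the halting state, and put $W^+:=W\cup S(u_h)$, evaluated in that state.
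\end{definition}
Since $C=O(n^2)$ and $J=O(1)$, there are $n^{O(1)}$ scripts. We first show that a fixed script certifies few pairs.

\begin{lemma}\label{lem:few}
For every script, the halting state satisfies $\Pr[|\Gamma|>Q]\le e^{-4\Lambda}$.
\end{lemma}
\begin{proof}
Let $\cC\supseteq\cX$ be the set of all graphs that agree with the graphs of $\cX$ on $K\cup\Gamma$. With probabilities taken in $\G(n,p)$, define
\[
\rho:=\frac{\Pr[\cX]}{\Pr[\cC]}\le1\qquad\text{and}\qquad Y:=\bigl(e^{\eta q|\Gamma|}/\rho\bigr)^{1/2}.
\]
Initially $Y=1$. We bound the conditional expectation of the factor by which $Y$ changes.

In a message, a bit of conditional probability $\pi_z$ multiplies $\rho$ by $\pi_z$. The expected factor is $\sum_z\sqrt{\pi_z}\le\sqrt2$.

In an exposure, let $z$ range over the possible statuses of the revealed pairs that were not yet in $K\cup\Gamma$. Let $\pi_z$ be the conditional probability of $z$, and $\mu_z$ its probability in $\G(n,p)$. Then $\rho$ is multiplied by $\pi_z/\mu_z$, so the expected factor is $\sum_z\sqrt{\pi_z\mu_z}\le1$.

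In a repair, let $x_j:=\Pr[\cX^{(j)}\mid\cX^{(1)}]$. Outcome $j$ has probability $x_j-x_{j+1}$. By~\eqref{eq:Fj}, it multiplies $\rho$ by
\[
(x_j-x_{j+1})e^{q|F_j|}\ge x_je^{\eta q|F_j|}.
\]
It also increases $|\Gamma|$ by $|F_j|$, so it multiplies $Y$ by at most $x_j^{-1/2}$. The expected factor is at most
\[
\sum_j(x_j-x_{j+1})x_j^{-1/2}\le\int_0^1x^{-1/2}\,dx=2 .
\]

There are at most $C+J$ steps, so $\EE[Y]\le3^{C+J}$ in the halting state. Since $Y\ge e^{\eta q|\Gamma|/2}$, Markov's inequality and~\eqref{eq:QN} give $\Pr[|\Gamma|>Q]\le3^{C+J}e^{-2(C+J)-4\Lambda}\le e^{-4\Lambda}$.
\end{proof}

\subsection{Stopping at the critical size}
For a halting state $\Sigma$, let $\cL(\Sigma)$ be the family of all $k$-sets $A\subseteq[n]$ such that
\begin{equation}\label{eq:level}
|A\cap W|<a\le|A\cap W^+|\qquad\text{and}\qquad\bigl|\tbinom A2\cap(\Gamma\setminus K)\bigr|\le2\beta k^2 .
\end{equation}
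The next lemma is deterministic. It is the only place where we use that the output is spread.

\begin{lemma}\label{lem:stop}
Suppose that on the graph $G$ the protocol outputs a $\beta$-spread independent set $A$ of size $k$. Then there is a script whose run on $G$ halts in a state $\Sigma$ with $A\in\cL(\Sigma)$.
\end{lemma}
\begin{proof}
We choose the steps using our knowledge of $A$. Call player $i$ \emph{overloaded} if $E_i\cap\binom A2$ contains more than $\delta k^2$ loose pairs. If some player is overloaded, we make an exposure for that player, as described below. Otherwise we perform the next message, or stop if the protocol has finished.

A step changes only the loose pairs of its own player. By induction, at most one player is overloaded at any time. That player holds at most $\beta k^2$ pairs of $A$, because $A$ is $\beta$-spread. So after every step, $A$ contains at most $r\delta k^2+\beta k^2=2\beta k^2$ loose pairs.

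Suppose player $i$ is overloaded. The loose pairs in $E_i\cap\binom A2$ form a graph on $A\setminus W_i$ whose degrees sum to more than $2\delta k^2$. Let $U$ be the set of its vertices of degree at least $\delta k$. The degree sum is at most $|U|k+\delta k^2$, so $|U|>\delta k$. If some $u\in U$ has $\deg_\Gamma(u)\le\sqrt Q$, we expose $S(u)$. Otherwise we expose $S(*)$, which contains $U$. In both cases at least $\delta k$ new vertices of $A$ enter $W_i$. Hence each player has at most $1/\delta$ exposures, and there are at most $J$ in total. In particular, the procedure stops.

When it stops, the appended bits have revealed that $\binom A2$ is edge-free. Applying (S2) to single pairs shows that $\binom A2\subseteq K\cup\Gamma$. The pairs inside $A\setminus W$ are not in $K$, so they are all loose. Since nobody is overloaded, $\binom{|A\setminus W|}2\le r\delta k^2=\eta^2k^2$. It follows that $|A\setminus W|\le6\eta L+1$, and so
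\[
|A\cap W|\ge(1+\eps-6\eta)L-1\ge a .
\]
Thus some exposure raises $|A\cap W|$ from below $a$ to at least $a$. The list of exposures up to and including this one is a script. Its run on $G$ repeats our steps, and halts in a state that satisfies~\eqref{eq:level}.
\end{proof}

\subsection{Comparison with a resampled graph}
Let $G'\sim\G(n,p)$ be independent of $G$. For any tuple $\bW=(W_1,\dots,W_r)$ of vertex sets, let $H(\bW)$ be the graph that agrees with $G$ on $K(\bW)$ and with $G'$ on all other pairs. For $U\subseteq[n]$, let $Z(\bW,U)$ be the number of pairs $(B,R)$ of disjoint vertex sets such that
\begin{itemize}
\item $B\subseteq U$, $|B|=a$ and $|R|=k-a$, and
\item $H(\bW)$ has no edge inside $B$ and no edge between $B$ and $R$.
\end{itemize}
By Lemma~\ref{lem:basic}(iii), we always have $Z(\bW,U)\le e^{2k\ell}\le e^{8\Lambda}$.

\begin{lemma}\label{lem:compare}
For every script and every possible halting state $\Sigma$,
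\[
\Pr\bigl[\text{some }A\in\cL(\Sigma)\text{ is independent in }G\bigm|\Sigma\bigr]\le e^{16\eta\Lambda-q\binom{k-a}2}\cdot\EE\bigl[Z(\bW,W^+)\bigm|\Sigma\bigr].
\]
\end{lemma}
\begin{proof}
Write $H=H(\bW)$. Given $\Sigma$, the graph $H$ is fixed on $K$, and its other pairs are edges independently with probability $p$. Fix $A\in\cL(\Sigma)$, and let $f:=|\binom A2\setminus K|$.

If $\binom A2\cap K$ contains an edge, then $A$ is independent in neither $G$ nor $H$. Otherwise $A$ is independent in $H$ with conditional probability $e^{-qf}$. By~\eqref{eq:level}, at least $f-2\beta k^2$ pairs of $A$ lie outside $K\cup\Gamma$. By (S1) and (S2), the set $A$ is therefore independent in $G$ with conditional probability at most
\[
e^{-(1-\eta)q(f-2\beta k^2)}\le e^{(\eta/2+2\beta)qk^2}e^{-qf}\le e^{16\eta\Lambda}e^{-qf}.
\]
Here we used $f\le k^2/2$, $2\beta\le\eta/2$ and $qk^2\le16\Lambda$. In both cases,
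\begin{equation}\label{eq:GH}
\Pr[A\text{ is independent in }G\mid\Sigma]\le e^{16\eta\Lambda}\,\Pr[A\text{ is independent in }H\mid\Sigma].
\end{equation}

By~\eqref{eq:level}, we can choose a set $B$ of size $a$ with $A\cap W\subseteq B\subseteq A\cap W^+$. The set $R:=A\setminus B$ is disjoint from $W$, so no pair inside $R$ belongs to $K$. Hence
\[
\Pr[A\text{ is independent in }H\mid\Sigma]=e^{-q\binom{k-a}2}\,\Pr\bigl[(B,R)\text{ is counted by }Z(\bW,W^+)\bigm|\Sigma\bigr].
\]
Distinct sets $A$ give distinct pairs $(B,R)$, so summing~\eqref{eq:GH} over $A\in\cL(\Sigma)$ proves the lemma.
\end{proof}

The sets $\bW$ and $W^+$ depend on $G$ in a complicated way. This causes no difficulty, because the following bound holds for all choices at once. We prove it in Section~\ref{sec:count}.

\begin{proposition}\label{prop:count}
With probability at least $1-2e^{-10\Lambda}$ over $(G,G')$, every tuple $\bW$ and every $U\subseteq[n]$ with $|U|\le N$ satisfy
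\[
Z(\bW,U)\le\exp\bigl((\sigma^2/8+\eta+o(1))\Lambda\bigr).
\]
\end{proposition}

\subsection{Completing the proof of Theorem~\ref{thm:COMM}}
Fix a script, and let $\cB$ be the event that $|\Gamma|\le Q$ in the halting state and some $A\in\cL(\Sigma)$ is independent in $G$. The set $\Gamma$ only grows. So if $|\Gamma|\le Q$, then $W^+$ is a union of at most $J$ sets of size at most $2\sqrt Q$, and $|W^+|\le N$. Lemma~\ref{lem:compare} and Proposition~\ref{prop:count} now give
\[
\Pr[\cB]\le e^{16\eta\Lambda-q\binom{k-a}2}\Bigl(e^{(\sigma^2/8+\eta+o(1))\Lambda}+2e^{-10\Lambda}\cdot e^{8\Lambda}\Bigr).
\]
Since $k-a=(\kappa-1-\eta)L+O(1)$ and $\kappa-1\le2$, we have
\[
q\binom{k-a}2\ge\Bigl(\frac{(\kappa-1)^2}2-2\eta-o(1)\Bigr)\Lambda .
\]
It follows that $\Pr[\cB]\le e^{-(\Psi-19\eta-o(1))\Lambda}$.

By Lemma~\ref{lem:stop}, if the protocol outputs a $\beta$-spread independent set of size $k$, then for some script either $|\Gamma|>Q$ or $\cB$ occurs. By Lemma~\ref{lem:few} and a union bound over the scripts, this has probability at most
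\[
n^{O(1)}\Bigl(e^{-4\Lambda}+e^{-(\Psi-19\eta-o(1))\Lambda}\Bigr)\le e^{-(\Psi-\eps)\Lambda},
\]
where we used $\log n=o(\Lambda)$, $\Psi\le2$ and $\eps=20\eta$. This proves Theorem~\ref{thm:COMM}, assuming Proposition~\ref{prop:count}. \qed

\section{Few independent sets: proof of Proposition~\ref{prop:count}}\label{sec:count}
Set
\[
\theta:=(1-\eta\eps)p,\qquad D:=\frac{15}{\eta^2\eps^3},\qquad M:=\lceil DL\rceil .
\]
We first show that all the graphs $H(\bW)$ have two pseudorandom properties. We then deduce the bound on $Z$ deterministically.

\subsection{Probability estimates}
\begin{lemma}\label{lem:pseudo}
With probability at least $1-2e^{-10\Lambda}$, the following hold for every tuple $\bW$.
\begin{enumerate}
\item[(i)] Every vertex set $S$ with $|S|\ge M$ spans at least $\theta\binom{|S|}2$ edges of $H(\bW)$.
\item[(ii)] For every set $B$ of size $a$, fewer than $M$ vertices outside $B$ have no neighbor in $B$ in $H(\bW)$.
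\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:K}, the subgraph of $H(\bW)$ induced on a set $S$ depends on $\bW$ only through the sets $W_i\cap S$. There are $2^{r|S|}$ choices for these sets. For each fixed choice, every pair of $S$ is copied from $G$ or from $G'$ according to a fixed rule, so the induced subgraph is distributed as $\G(|S|,p)$.

By averaging over subsets, it suffices to prove (i) for $|S|=M$. Lemma~\ref{lem:basic}(i) gives $pL\ge\eps\ell$, and so $p(M-1)/4\ge\eps D\ell/5$. By the Chernoff bound and Lemma~\ref{lem:basic}(iii), property (i) fails with probability at most
\[
e^{M\ell}\,2^{rM}\exp\Bigl(-\tfrac12(\eta\eps)^2p\tbinom M2\Bigr)\le\exp\bigl(M(\ell+r-3\ell)\bigr)\le e^{-M\ell}\le e^{-10\Lambda}.
\]
If (ii) fails, then there are disjoint sets of sizes $a$ and $M$ with no edge between them. Since $qa\ge(1+\eta)\ell$, this has probability at most
\[
e^{(a+M)\ell}\,2^{r(a+M)}e^{-qaM}\le\exp\bigl(a\ell+r(a+M)-\eta M\ell\bigr)\le e^{-10\Lambda}.
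\]
The last step uses $a\ell\le2\Lambda$, $r(a+M)=O(L)=o(\Lambda)$ and $\eta M\ell\ge\eta D\Lambda\ge300\Lambda$.
\end{proof}

\subsection{Counting estimates}
The next lemma uses the algorithm of Kleitman and Winston~\cite{KW82}. Its usual analysis would give $\sigma^2/4$ in place of $\sigma^2/8$. We recover the factor two by tracking how the set of candidates shrinks.

\begin{lemma}\label{lem:container}
Let $H$ be a graph in which every vertex set $S$ with $|S|\ge M$ spans at least $\theta\binom{|S|}2$ edges. Then every vertex set $U$ with $|U|\le N$ contains at most
\[
2^M\sum_{t\ge0}\frac{N^t(1-\theta)^{\binom t2}}{t!}
\]
independent sets of $H$.
\end{lemma}
\begin{proof}
Given an independent set $I\subseteq U$, start with $S:=U$ and repeat the following while $|S|\ge M$. Let $v$ be the smallest vertex of maximum degree in $H[S]$. If $v\notin I$, delete $v$ from $S$. If $v\in I$, delete $v$ and its neighbors from $S$, and call this iteration a \emph{hit}.

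Let $t$ be the number of hits. Let $g_j\ge1$ be the number of iterations after hit $j-1$, up to and including hit $j$. The sequence $(g_1,\dots,g_t)$ determines the entire run. Moreover, $I$ consists of the $t$ hit vertices and a subset of the final set $S$, which has fewer than $M$ elements. So each sequence arises from at most $2^M$ sets $I$.

Let $n_j$ be the size of $S$ after hit $j$, with $n_0:=|U|$. Just before hit $j$ we have $|S|=n_{j-1}-g_j+1\ge M$, and $v$ has at least $\theta(|S|-1)$ neighbors in $S$. Hence $n_j\le(1-\theta)(n_{j-1}-g_j)$. Iterating this bound and using $n_t\ge0$ and $n_0\le N$, we obtain
\[
\sum_{1\le j\le t}\frac{g_j}{N(1-\theta)^{j-1}}\le1 .
\]
The unit cubes $\prod_j(g_j-1,g_j]$ belonging to different sequences are disjoint. They lie in the simplex of nonnegative vectors that satisfy this inequality. The number of sequences of length $t$ is therefore at most the volume of the simplex, which is $N^t(1-\theta)^{\binom t2}/t!$.
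\end{proof}

\subsection{Completing the proof}
Assume the event of Lemma~\ref{lem:pseudo}, and fix $\bW$ and $U$ with $|U|\le N$. Put $q':=(1-\eta)q$ and $\lambda:=\log(Nq)$. Since $1-p\ge\eps$ and $p\le q$, we have
\[
1-\theta=(1-p)\Bigl(1+\frac{\eta\eps p}{1-p}\Bigr)\le e^{-q+\eta p}\le e^{-q'} .
\]
Maximizing a quadratic in $t$ gives
\[
\frac{N^t(1-\theta)^{\binom t2}}{t!}\le\frac{q^{-t}}{t!}\exp\Bigl(t\lambda-\frac{q't(t-1)}2\Bigr)\le\frac{q^{-t}}{t!}\exp\Bigl(\frac{(\lambda+q'/2)^2}{2q'}\Bigr).
\]
Lemma~\ref{lem:container} bounds the number of choices for $B$. For each $B$, Lemma~\ref{lem:pseudo}(ii) leaves at most $2^M$ choices for $R$. Using~\eqref{eq:Nq} and Lemma~\ref{lem:basic}, we conclude that
\[
\log Z(\bW,U)\le2M\log2+\frac1q+\frac{(\lambda+q'/2)^2}{2q'}\le\Bigl(\frac{\sigma^2}{8(1-\eta)}+o(1)\Bigr)\Lambda .
\]
Finally, $\sigma\le2$ implies $\sigma^2/(8(1-\eta))\le\sigma^2/8+\eta$. This proves Proposition~\ref{prop:count}. \qed

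\section{Achievability result: proof of Theorem~\ref{thm:algorithm}}
We keep the notation $q,\ell,L,\Lambda$. In this section $\sigma$ is fixed, and $d$ may depend on it. Set
\[
y:=(np)^{\sigma/2}/p,\qquad k_1:=\lfloor(1-\sigma/2)L\rfloor,\qquad N_0:=\lfloor y/8\rfloor .
\]
Then $y\ge n^{\sigma/2}$, and $4L\le4\ell/p\le N_0$ for large $d$. The algorithm reads the pairs $\{u,v\}$ with $u<v$ in increasing order of $v$, and for each $v$ in increasing order of $u$. It has three phases.
\begin{itemize}
\item \textbf{Greedy phase:} Run the greedy algorithm on the vertices $v\le n/2$, and stop adding vertices once its independent set $I$ has size $k_1$.
\item \textbf{Storage phase:} Let $U$ consist of the first $N_0$ vertices $v>n/2$ that have no neighbor in $I$, or of all such vertices if there are fewer. Store $U$ and the edges of $G[U]$. If more than $pN_0^2$ such edges appear, discard $U$ and output $I$.
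\item \textbf{Final phase:} Output the union of $I$ and a maximum independent set of $G[U]$.
\end{itemize}
All pairs between $v$ and $I$ arrive before the pairs between $v$ and earlier vertices of $U$, so one pass suffices. The memory used is $O((k_1+N_0+pN_0^2)\log n)=O((np)^\sigma p^{-1}\log n)$ bits.

As long as $|I|\le k_1$, a new vertex has no neighbor in $I$ with conditional probability at least $b^{-k_1}\ge(np)^{\sigma/2-1}$. A binomial variable with $\lfloor n/2\rfloor$ trials and this success probability has mean at least $y/3$. Since $k_1\le N_0\le y/8$, the Chernoff bound shows that $|I|=k_1$ and $|U|=N_0$ with probability $1-e^{-\Omega(y)}$. We condition on such $I$ and $U$. Their selection did not depend on the pairs inside $U$, so $G[U]\sim\G(N_0,p)$.

\begin{proof}[Proof of part (a)]
By the Chernoff bound, whp $G[U]$ has at most $pN_0^2$ edges. We use the following known fact~\cite{BE76,Fri90}, see~\cite[Section~7.1]{JLR00}. For every $\eps\in(0,1)$ there is $d'$ such that, for $d'/m\le p\le1-\eps$, the graph $\G(m,p)$ has an independent set of size at least $(2-\eps/2)\log_b(mp)$ with probability tending to one as $m\to\infty$. Since $N_0p\ge(np)^{\sigma/2}/16$, for large $d$ the output whp has size at least
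\[
k_1+(2-\eps/2)\log_b(N_0p)\ge(1+\sigma/2-\eps/2-o(1))L\ge(1+\sigma/2-\eps)L. \qedhere
\]
\end{proof}

\begin{proof}[Proof of part (b)]
Let $k_2:=\lceil\kappa L\rceil-k_1$, so that $k_2=(\kappa-1+\sigma/2)L+O(1)$ and $k_2\le4L\le N_0$. Let $X$ be the number of independent $k_2$-sets in $G[U]$. Let $h_j$ be the probability that two independent uniformly random $k_2$-subsets of $U$ share exactly $j$ vertices. Since $k_2/N_0\le64\ell(np)^{-\sigma/2}$ and $L\log\ell=o(\Lambda)$, we have
\[
h_j\le\binom{k_2}j\Bigl(\frac{k_2}{N_0}\Bigr)^j\le e^{o(\Lambda)}e^{-j\sigma\ell/2}.
\]
Therefore
\[
\frac{\EE[X^2]}{\EE[X]^2}=\sum_{0\le j\le k_2}h_je^{q\binom j2}\le e^{o(\Lambda)}\max_{0\le j\le k_2}e^{qj^2/2-j\sigma\ell/2}.
\]
The last exponent is convex in $j$. It vanishes at $j=0$ and equals $(\Psi+o(1))\Lambda$ at $j=k_2$, where $\Psi\ge0$. By the second moment method, $\Pr[X>0]\ge e^{-(\Psi+o(1))\Lambda}$.

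By Markov's inequality, $G[U]$ has at most $pN_0^2$ edges with probability at least $1/2$. This event and $\{X>0\}$ are both decreasing, so by Harris's inequality they occur together with probability at least $\Pr[X>0]/2$. In that case the output has size at least $\kappa L$. The event on which we conditioned has probability at least $1/2$, and part (b) follows for large $d$.
\end{proof}

\begin{thebibliography}{DKMMW26}
\small
\bibitem[ABHM21]{ABHM21} R.~Alweiss, C.~Ben Hamida, X.~He and A.~Moreira, \emph{On the subgraph query problem}, Combin. Probab. Comput. 30 (2021).
\bibitem[BE76]{BE76} B.~Bollob\'as and P.~Erd\H{o}s, \emph{Cliques in random graphs}, Math. Proc. Cambridge Philos. Soc. 80 (1976).
\bibitem[DDKM\c{S}26]{DDKMS26} A.~Dhawan, N.~U. Dinh, E.~C. K{\i}z{\i}lda\u{g}, N.~Maitra and B.~A. \c{S}ahin, \emph{Algorithmic phase transition for large independent sets in dense hypergraphs}, arXiv:2605.05618 (2026).
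\bibitem[Did26]{Did26} A.~Diddapur, \emph{Deterministic streaming lower bounds for approximate maximum clique and maximum independent set}, arXiv:2609.18635 (2026).
\bibitem[DKMMW26]{DKMMW26} A.~Dhawan, E.~C. K{\i}z{\i}lda\u{g}, N.~Maitra, C.~Mao and T.~L.~H. Wee, \emph{Half-optimal induced matchings in random graphs: online and low-degree algorithms}, arXiv:2610.40369 (2026).
\bibitem[FF21]{FF21} U.~Feige and T.~Ferster, \emph{A tight bound for the clique query problem in two rounds}, arXiv preprint (2021).
\bibitem[FGNRT20]{FGNRT20} U.~Feige, D.~Gamarnik, J.~Neeman, M.~Z. R\'acz and P.~Tetali, \emph{Finding cliques using few probes}, Random Structures Algorithms 56 (2020).
\bibitem[Fri90]{Fri90} A.~M. Frieze, \emph{On the independence number of random graphs}, Discrete Math. 81 (1990).
\bibitem[GKW25]{GKW25} D.~Gamarnik, E.~C. K{\i}z{\i}lda\u{g} and L.~Warnke, \emph{Optimal hardness of online algorithms for large independent sets}, arXiv preprint (2025).
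\bibitem[GLMWZ16]{GLMWZ16} M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson and D.~Zuckerman, \emph{Rectangles are nonnegative juntas}, SIAM J. Comput. 45 (2016).
\bibitem[GM75]{GM75} G.~R. Grimmett and C.~J.~H. McDiarmid, \emph{On colouring random graphs}, Math. Proc. Cambridge Philos. Soc. 77 (1975).
\bibitem[GPW20]{GPW20} M.~G\"o\"os, T.~Pitassi and T.~Watson, \emph{Query-to-communication lifting for BPP}, SIAM J. Comput. 49 (2020).
\bibitem[GS17]{GS17} D.~Gamarnik and M.~Sudan, \emph{Limits of local algorithms over sparse random graphs}, Ann. Probab. 45 (2017).
\bibitem[HS25]{HS25} B.~Huang and M.~Sellke, \emph{Strong low degree hardness for stable local optima in spin glasses}, arXiv:2501.06427 (2025).
\bibitem[HSSW12]{HSSW12} M.~M. Halld\'orsson, X.~Sun, M.~Szegedy and C.~Wang, \emph{Streaming and communication complexity of clique approximation}, ICALP (2012).
\bibitem[Jer92]{Jer92} M.~Jerrum, \emph{Large cliques elude the Metropolis process}, Random Structures Algorithms 3 (1992).
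\bibitem[J{\L}R00]{JLR00} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley (2000).
\bibitem[Kar76]{Kar76} R.~M. Karp, \emph{The probabilistic analysis of some combinatorial search algorithms}, in Algorithms and Complexity: New Directions and Recent Results, Academic Press (1976).
\bibitem[KS98]{KS98} M.~Krivelevich and B.~Sudakov, \emph{Coloring random graphs}, Inform. Process. Lett. 67 (1998).
\bibitem[KW82]{KW82} D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. 41 (1982).
\bibitem[LPPV26]{LPPV26} T.~Le, A.~Pavan, X.~P\'erez-Gim\'enez and N.~V. Vinodchandran, \emph{Cliques, quasi-cliques, and bicliques in random graphs: sampling and algorithms}, arXiv:2611.28307 (2026).
\bibitem[Ros08]{Ros08} B.~Rossman, \emph{On the constant-depth complexity of $k$-clique}, STOC (2008).
\bibitem[RV17]{RV17} M.~Rahman and B.~Vir\'ag, \emph{Local algorithms for independent sets are half-optimal}, Ann. Probab. 45 (2017).
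\bibitem[RWYZ21]{RWYZ21} C.~Rashtchian, D.~P. Woodruff, P.~Ye and H.~Zhu, \emph{Average-case communication complexity for statistical problems}, COLT (2021).
\bibitem[Wei22]{Wei22} A.~S. Wein, \emph{Optimal low-degree hardness of maximum independent set}, Math. Stat. Learn. 4 (2022).
\bibitem[YZ24]{YZ24} G.~Yang and J.~Zhang, \emph{Communication lower bounds for collision problems via density increment arguments}, STOC (2024).
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:basic}}\label{apx}
Part (i) follows from $p\le-\log(1-p)\le p/(1-p)$ and $1-p\ge\eps$.

For part (ii), note that $\ell\ge\log d$, that $L\ge\ell/\log(1/\eps)$, and that $L/n\le\ell/(np)=\ell e^{-\ell}$. Moreover, $1/q=\Lambda/\ell^2$ and $L\log\ell=\Lambda(\log\ell)/\ell$. By part (i), we have $\Lambda=\ell^2/q\ge\eps\ell^2/p$. This is at least $\eps(\log n)^2/4$ if $p\ge n^{-1/2}$, and at least $\eps\sqrt n$ otherwise. Since $n\ge d$, it follows that $\log n=o(\Lambda)$.

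For part (iii), the number of subsets of size at most $j$ is at most $(en/j)^j$. For $j\ge L$ and large $d$, we have $en/j\le enq/\ell\le e\,np/(\eps\ell)\le np=e^\ell$. \qed

\end{document}
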